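\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\title{\bf Random matrix with arbitrary deterministic source,\\
its edge laws and $F_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all limit laws of the largest eigenvalue of a GUE matrix
with a deterministic source, with no assumption on the rank, the norm or
the spectrum of the source. The laws are in one-to-one correspondence with
the sequences $\alpha_1\ge\alpha_2\ge\cdots\ge0$ satisfying
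$\sum\alpha_j^3\le1$. A limit exists if and only if an explicit sequence
$\alpha$ attached to the source converges, and then the largest eigenvalue of
Dyson's Brownian motion converges as a process. The distance to the GUE
Tracy-Widom distribution is bounded above and below by universal multiples
of $\sum\alpha_j^5$.

We also give a random matrix for the Baik-Rains distribution $F_0$ of the
polynuclear growth model with two sources. This distribution is not among
the laws above, but it appears when two different critical sources of rank
one are added to two identical copies of a GUE matrix.

\vspace{3mm}\noindent
[Keywords: random matrices, deterministic source, KPZ universality,
Baik-Rains distribution]
\end{abstract}

\section{Introduction}
The height of a growing interface in the Kardar-Parisi-Zhang class and the
largest eigenvalue of a random matrix often have the same limit law. The
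basic example is the GUE Tracy-Widom distribution $F_2$~\cite{TW}, which
describes the droplet of the polynuclear growth (PNG) model. If the droplet
is fed at its edges, other laws occur~\cite{BR}. One critical source gives
GOE$^2$, the square of the GOE Tracy-Widom distribution, and two critical
sources give a distribution called $F_0$. Imamura and Sasamoto~\cite{IS}
found the former in the sum of a GUE matrix and a deterministic matrix of
rank one. They showed that the dynamical kernel of this model has the same
edge limit as that of the PNG model with one source, and so obtained a passage
from $F_2$ through GOE$^2$ to the Gaussian. They also pointed out that no
random matrix was known for $F_0$.

Their result has been extended in two directions. Sources of finite rank,
and the related covariance matrices and percolation models, were treated
in~\cite{BBP,Pe,ADM,BP}. P\'ech\'e~\cite{Pe} also allowed the rank to grow,
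and Dimitrov~\cite{Di} constructed the limiting line ensembles for
infinitely many summable parameters. For sources of full rank, $F_2$ has been
obtained under regularity assumptions at the edge~\cite{Jo,Sh,CP,LS}. Recently
the Airy line ensemble was obtained at a square-root edge for every Dyson
index~\cite{HXX}. The work closest to ours is that of Rahman~\cite{Ra}. He
proves convergence to the Airy process when the distances from the
eigenvalues of the source to the saddle point are all comparable to $\sqrt N$,
where $N$ is the size of the matrix. He finds a different limit when these
eigenvalues form an arithmetic progression. Without a source, the rate of
convergence to $F_2$ is known to be $N^{-2/3}$~\cite{Ch,JM}.

Each of these results gives a sufficient condition for a particular limit.
In this paper we remove all conditions on the source. We list all possible
limits, give a necessary and sufficient condition for convergence to each of
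them, and find the exact order of the distance to $F_2$. The starting point is
that, in suitable coordinates, the kernels of all the finite models lie in a
single compact family. The form of this family was suggested by the
classification of ergodic random matrices by Olshanski and Vershik~\cite{OV},
where squares take the place of our cubes. We then answer the question about
$F_0$. It is not a limit of a GUE matrix with any deterministic source, but it
is the limit of a doubled GUE matrix with a source of rank two.

The results are stated in section~\ref{s:res}. Section~\ref{s:det} derives the
kernel and constructs the limiting processes. In section~\ref{s:tail} we
recover the parameter from the right tail of the distribution. The distance to
$F_2$ is estimated in section~\ref{s:rate}, and the random matrix for $F_0$ is
treated in section~\ref{s:F0}. Some concluding remarks follow.

\section{Random matrix with arbitrary source}\label{s:res}
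\subsection{Model and edge scaling}
Let $H(u)$, $u\ge0$, be Brownian motion on $N\times N$ Hermitian matrices with
$\EE|H_{ij}(u)|^2=u$. Then $H=H(1)$ is a GUE matrix, with spectral edge near
$2\sqrt N$. Let $V=\diag(v_1,\dots,v_N)$ with $v_1\ge\dots\ge v_N$, and write
$\lambda_1(\cdot)$ for the largest eigenvalue. We study $H(u)+uV$. Up to
normalization, $e^t\{H(e^{-2t})+e^{-2t}V\}$ is the Dyson's Brownian motion
of~\cite{IS}.

Let $z_V>v_1$ be the unique solution of $\sum_j(z_V-v_j)^{-2}=1$, and put
\begin{equation}\label{scal}
b_j=\frac1{z_V-v_j},\qquad E_V=z_V+\sum_jb_j,\qquad
\sigma_V=\Big(\sum_jb_j^3\Big)^{1/3},\qquad \alpha_j(V)=\frac{b_j}{\sigma_V},
\end{equation}
with $\alpha_j(V)=0$ for $j>N$. The constants $z_V,E_V,\sigma_V$ are those of
the usual saddle point analysis~\cite{Jo,Ra}. The scaled largest eigenvalue is
\begin{equation}
X_V(\tau)=\frac{\lambda_1(H(u)+uV)-E_V-2\sigma_V^2z_V\tau}{\sigma_V},
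\qquad u=1+2\sigma_V^2\tau>0 .
\end{equation}
In particular $X_V(0)=(\lambda_1(H+V)-E_V)/\sigma_V$.

\subsection{Limiting processes and distributions}
The parameter space is
\[
\Omega=\Big\{\alpha=(\alpha_1\ge\alpha_2\ge\cdots\ge0):\
\sum_j\alpha_j^3\le1\Big\}.
\]
It is compact under coordinatewise convergence. We write
$p_k=\sum_j\alpha_j^k$ and $\gamma=1-p_3$. Let $I_\alpha=(-p_2/2,\infty)$ if
$\gamma=0$ and $p_2<\infty$, and $I_\alpha=\R$ otherwise. Define
$f=f_\alpha$, with $f(0)=0$, by the entire function
\begin{equation}\label{deff}
e^{f(z)}=e^{\gamma z^3/3}\prod_j(1+\alpha_jz)\,e^{-\alpha_jz+\alpha_j^2z^2/2}.
\end{equation}
For $M>0$ let $\mathcal C_M$ consist of the parts of the rays
$\arg z=\pm4\pi/5$ in $\Re z\le-M$, joined by a vertical segment and oriented
upwards. For $\tau\in I_\alpha$ and large $c$ we set
\begin{equation}\label{AB}
A_\tau(x)=\int_{c+i\R}\frac{dw}{2\pi i}\,e^{f(w)+\tau w^2-xw},\qquad
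B_\tau(y)=\int_{\mathcal C_{1/2}}\frac{dz}{2\pi i}\,e^{-f(z)-\tau z^2+yz}.
\end{equation}
With $\phi_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, the kernel is
\begin{equation}\label{K}
K_\alpha(\tau,x;\tau',y)=\int_0^\infty A_\tau(x+r)B_{\tau'}(y+r)\,dr
-\mathbf 1_{\tau>\tau'}\,\phi_{2(\tau-\tau')}(x-y).
\end{equation}

\begin{theorem}\label{t1}
{\rm(a)} For each $\alpha\in\Omega$ there is a continuous process
$X_\alpha$ on $I_\alpha$ such that, for $\tau_1<\dots<\tau_m$,
\begin{equation}\label{fdd}
\PP[X_\alpha(\tau_1)\le s_1,\dots,X_\alpha(\tau_m)\le s_m]
=\det(1-K_\alpha)_{\oplus_kL^2(s_k,\infty)},
\end{equation}
where the determinant is defined by its Fredholm series. If
$\alpha^{(n)}\to\alpha$, then $X_{\alpha^{(n)}}\to X_\alpha$ in law, uniformly
on compact subsets of $I_\alpha$.

{\rm(b)} For every $N$ and $V$, the process $X_V$ has the law of
$X_{\alpha(V)}$. The points $\alpha(V)$ are dense in $\Omega$.

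{\rm(c)} The mean of $X_V(0)$ is bounded, and its variance is bounded above
and away from zero, uniformly in $N$ and $V$.
\end{theorem}

We denote the distribution function of $X_\alpha(0)$ by $D_\alpha$. For
$\alpha=0$, \eqref{K} is a form of the extended Airy kernel, $X_0(\tau)+\tau^2$
is the Airy process, and $D_0=F_2$.

\begin{theorem}\label{t2}
If $D_\alpha(s)=D_{\tilde\alpha}(\kappa s+\mu)$ for all $s$, with $\kappa>0$,
then $\alpha=\tilde\alpha$, $\kappa=1$ and $\mu=0$.

Let $V_n$ be any sequence of sources, of any sizes. Then $\lambda_1(H+V_n)$ can
be centered and scaled so as to converge to a nondegenerate law if and only if
$\alpha(V_n)$ converges to some $\alpha\in\Omega$. The limit is then $D_\alpha$,
up to centering and scaling, and every $\alpha$ occurs. In particular the
limit is the GUE Tracy-Widom distribution if and only if
\begin{equation}\label{lind}
\max_jb_j^3\Big/\sum_jb_j^3\longrightarrow0 .
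\end{equation}
\end{theorem}

Condition \eqref{lind} plays the role of Lindeberg's condition in the central
limit theorem. The next result is the corresponding Berry-Esseen bound, and it
is sharp for each individual source.

\begin{theorem}\label{t3}
There are universal constants $c,C>0$ such that, for all $\alpha\in\Omega$,
\[
c\,p_5\le\inf_{\kappa>0,\,\mu}\ \sup_{s\in\R}|D_\alpha(s)-F_2(\kappa s+\mu)|
\le\sup_{s\in\R}|D_\alpha(s)-F_2(s)|\le C\,p_5 .
\]
\end{theorem}

For a source $V$ one has $p_5=\sum b_j^5/(\sum b_j^3)^{5/3}$, which is at least
$N^{-2/3}$ by H\"older's inequality. Hence no source and no choice of centering
and scaling can improve on the rate $N^{-2/3}$. This rate is attained under the
hypothesis $b_j\asymp N^{-1/2}$ of~\cite[Theorem 2]{Ra}.

\subsection{Examples}\label{s:ex}
Let $v_1=\sqrt N(1-\omega N^{-1/3}+o(N^{-1/3}))$, $v_2=O(1)$, and $v_j=0$ for
$j\ge3$. Let $c>\max(0,-\omega)$ solve $2c(c+\omega)^2=1$. Expanding
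\eqref{scal}, we find $z_V=\sqrt N+(c+o(1))N^{1/6}$ and
\begin{gather}
N^{1/6}(E_V-2\sqrt N)\to c^2+(c+\omega)^{-1},\qquad
N^{1/2}\sigma_V^3\to1+(c+\omega)^{-3},\notag\\
\alpha(V)\to\big((1+(c+\omega)^3)^{-1/3},0,0,\dots\big).\label{rank1}
\end{gather}
Thus the transition of~\cite{IS} is the segment
$\{(\alpha_1,0,0,\dots)\}$ of $\Omega$. It runs from $F_2$ at $\alpha_1=0$,
through GOE$^2$ at $\alpha_1^3=2/3$, to a Gaussian at $\alpha_1=1$.

The points with $\gamma>0$ and finite support give the laws
of~\cite{BBP,Pe,ADM}. Those with $\gamma>0$ and $p_1<\infty$ give one-sided
cases of~\cite{BP,Di}. An arithmetic progression gives
$\alpha_j\propto1/(j+\text{const})$. Theorem~\ref{t1} shows that the limit found
for it in~\cite{Ra} is a proper distribution function, a point left open in
Remark~1.1 there.

Finally let $v_j=-c_Nj^\theta$, with $\theta\ge0$ and
$c_N^2=\sum_{j\le N}j^{-2\theta}$. Then $z_V=0$ and
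$\alpha_j(V)\propto j^{-\theta}$. The limit is $F_2$ exactly when
$\theta\le1/3$, and for $\theta=1/3$ the distance to $F_2$ is of order
$(\log N)^{-5/3}$. Each $\theta>1/3$ gives a different law, with $\gamma=0$.

\subsection{Random matrix for $F_0$}
Let $q$ be the solution of $q''=sq+2q^3$ with $q\sim\Ai$ at $+\infty$. The
Baik-Rains distribution is~\cite{BR}
\begin{equation}\label{F0}
F_0(s)=\Big[1+(s-2q'+2q^2)\int_s^\infty q^2\Big]
\exp\Big(-2\int_s^\infty q\Big)F_2(s).
\end{equation}

\begin{theorem}\label{t4}
{\rm(a)} Let $e_1,e_2$ be orthonormal vectors, and consider
\[
\mathcal H=\begin{pmatrix}H&0\\0&H\end{pmatrix}
+\sqrt N\begin{pmatrix}e_1e_1^*&0\\0&e_2e_2^*\end{pmatrix},
\]
with the same GUE matrix $H$ in both blocks. Then
$\PP[N^{1/6}(\lambda_1(\mathcal H)-2\sqrt N)\le s]\to F_0(s)$.

{\rm(b)} There is no sequence of deterministic sources for which
$\lambda_1(H+V_n)$, centered and scaled in any way, converges to $F_0$.
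\end{theorem}

Each block of $\mathcal H$ is the GOE$^2$ matrix of~\cite{IS}. The two sources
of the PNG model thus correspond to two sources acting on the same noise.

\section{Determinantal picture}\label{s:det}
\subsection{Contour integrals}
Introduce the probability measure
$\nu=\gamma\delta_0+\sum_j\alpha_j^3\delta_{\alpha_j}$ on $[0,1]$. Its moments
are $p_4,p_5,\dots$. They are continuous on $\Omega$ because
$\alpha_j\le j^{-1/3}$, so $\nu$ depends continuously on $\alpha$. By
\eqref{deff},
\begin{equation}\label{fprime}
f'(z)=z^2\int\frac{\nu(db)}{1+bz}.
\end{equation}
For $r>0$ the function $\psi(r)=f'(r)/r$ is increasing, with
$r/(1+r)\le\psi(r)\le r$. We have $\tau\in I_\alpha$ if and only if
$\psi(r)+2\tau>0$ for some $r$. Hence
$\mathcal U=\{(\alpha,\tau):\tau\in I_\alpha\}$ is open in $\Omega\times\R$, and
on a compact subset of $\mathcal U$ a single $r$ will do.

\begin{lemma}\label{l1}
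For $c,r>0$ and real $y$,
\[
\Re f(c+iy)\le f(c)-\tfrac12\psi(c)y^2,\qquad
\frac d{dr}\Re f(re^{\pm4\pi i/5})\ge\cos\tfrac{2\pi}5\cdot r\psi(r).
\]
\end{lemma}
\begin{proof}
Both sides are linear in $\nu$, so we may take $\nu=\delta_b$, and $b>0$ by
continuity. Then
\[
\Re f(c+iy)-f(c)=\frac1{2b^3}\Big[\log\Big(1+\frac{b^2y^2}{(1+bc)^2}\Big)-b^2y^2\Big]
\le-\frac{y^2}{2b}\Big(1-\frac1{1+bc}\Big),
\]
which is the first bound. For $\theta=4\pi/5$ the derivative in $r$ equals
$r^2(\cos3\theta+br\cos2\theta)/|1+bre^{i\theta}|^2$. Now use
$\cos3\theta=\cos2\theta=\cos(2\pi/5)$ and $|1+bre^{i\theta}|\le1+br$.
\end{proof}

Including the term $\tau z^2$ replaces $\psi$ by $\psi+2\tau$ in both bounds.
So the integrands in \eqref{AB} have Gaussian decay, uniformly on compact
subsets of $\mathcal U$, as soon as $\psi(c)+2\tau>0$. Therefore $A_\tau$ and
$B_\tau$ are entire, $A_\tau$ does not depend on $c$, and both are continuous in
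$(\alpha,\tau)$, locally uniformly in their argument. Moreover
\begin{equation}\label{ABbd}
|A_\tau(x)|\le Ce^{-cx},\qquad |B_\tau(y)|\le Ce^{-y/2+Cy_-^2},
\end{equation}
where $y_-=\max(-y,0)$. These bounds persist if an imaginary part of size at
most one is added to $x$ or $y$.

Suppose $\alpha\ne0$. Let $a_1<a_2<\cdots$ be the distinct finite values of
$1/\alpha_j$, and $m_1,m_2,\dots$ their multiplicities. Moving the contour to
$\mathcal C_M$, with $M\notin\{a_k\}$, gives
\begin{equation}\label{Bexp}
B_\tau(y)=\sum_{a_k<M}Q_k(y)e^{-a_ky}+O(e^{-My}),\qquad y\to+\infty,
\end{equation}
where $Q_k$ is a polynomial of degree exactly $m_k-1$. If $\alpha=0$, then
$B_\tau$ is an Airy function times an exponential. In either case
$B_\tau\not\equiv0$. Also $A_\tau\not\equiv0$, by Fourier inversion.

For $\tau_1<\dots<\tau_m$, conjugate the $(k,l)$ block of $K_\alpha$ by
$e^{(ly-kx)/4m}$. By \eqref{ABbd} with $c\ge1$, each block is then at most
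$Ce^{-x/4m}$ for $x,y\ge\min s_k$. By Hadamard's inequality the series in
\eqref{fdd} converges locally uniformly. It is thus jointly continuous in
$\alpha$, the $\tau_k$ and the $s_k$.

\subsection{Dynamical kernel for finite $N$}
We prove that \eqref{fdd} holds for $X_V$ with $\alpha=\alpha(V)$. By continuity
we may assume that the $v_j$ are distinct. Let $u_1<\dots<u_m$, and let $\Delta$
be the Vandermonde determinant. By the Cameron-Martin formula and the
Harish-Chandra-Itzykson-Zuber integral, the ordered eigenvalues $x^k$ of
$H(u_k)+u_kV$ have a joint density proportional to
\begin{equation}\label{dens}
\Delta(x^1)\,e^{-|x^1|^2/2u_1}\prod_{k=1}^{m-1}
\det\big[\phi_{u_{k+1}-u_k}(x^k_i-x^{k+1}_j)\big]\,\det\big[e^{v_ix^m_j}\big].
\end{equation}
The functions
\[
\Psi_j(u,x)=\int_{i\R}\frac{dw}{2\pi i}\,e^{uw^2/2-xw}
\prod_{k\ne j}\frac{w-v_k}{v_j-v_k},\qquad
\Phi_j(u,x)=e^{v_jx-uv_j^2/2}
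\]
are biorthogonal in $x$, and solve the forward and the backward heat equation
respectively. The $\Psi_j$ span $e^{-x^2/2u}$ times the polynomials of degree
less than $N$. By the Eynard-Mehta theorem~\cite{EM}, \eqref{dens} is
determinantal with kernel
$\sum_j\Psi_j(u,x)\Phi_j(u',y)-\mathbf 1_{u>u'}\phi_{u-u'}(x-y)$. The sum equals
\[
\oint\frac{dz}{2\pi i}\int\frac{dw}{2\pi i}\,
\frac{e^{uw^2/2-xw}}{e^{u'z^2/2-yz}}\prod_k\frac{w-v_k}{z-v_k}\cdot\frac1{w-z},
\]
where $z$ encircles the $v_k$ and $w$ runs upwards to the right of this loop.
This is the formula of~\cite{BH,IS} in another time variable.

Now put $u=1+2\sigma_V^2\tau$, and replace $w$ by $z_V+w/\sigma_V$ and $x$ by
$uz_V+\sum b_j+\sigma_Vx$. Since $\gamma=0$ and $p_2=\sigma_V^{-2}$, the
expression $e^{uw^2/2-xw}\prod_k(w-v_k)$ becomes exactly $e^{f(w)+\tau w^2-xw}$,
times a factor independent of $w$. We treat $u',z,y$ in the same way. The extra
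factors conjugate the kernel, including its heat kernel part. By
Lemma~\ref{l1} the loop can be opened into $\mathcal C_{1/2}$. Writing
$1/(w-z)=\int_0^\infty e^{-r(w-z)}dr$, we obtain \eqref{K}. Note that $u>0$ is
the condition $\tau\in I_{\alpha(V)}$.

Every finitely supported $\alpha$ with $p_3=1$ is of the form $\alpha(V)$: take
$v_j=-\sqrt{p_2}/\alpha_j$, so that $z_V=0$. These points are dense. Indeed,
given $\alpha\in\Omega$, keep its first $k$ coordinates and spread the remaining
mass $1-\sum_{j\le k}\alpha_j^3$ over many equal coordinates.

\subsection{Limiting process}
We finish the proof of Theorem~\ref{t1}. Fix $(\alpha,\tau)\in\mathcal U$, choose
$V_n$ with $\alpha(V_n)\to\alpha$, and let $D(s)$ be the determinant \eqref{fdd}
for $m=1$. By \eqref{ABbd}, $1-D(s)\le Ce^{-s}$ for $s\ge0$.

We first exclude the escape of mass to $-\infty$. The set of $(H(u),s)$ with
$\lambda_1(H(u)+uV)\le s$ is convex. By Pr\'ekopa's theorem the distribution
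function of $X_V(\tau)$ is therefore log-concave. So its limit $D$ is
nondecreasing and log-concave.

Suppose that $D\equiv1$, and let $\mathcal N_n$ be the number of scaled
eigenvalues above $s$. Then $\PP[\mathcal N_n>0]\to0$, while
$\EE\mathcal N_n^2$ is bounded by \eqref{ABbd}. Hence $\EE\mathcal N_n\to0$, that
is, $\int_s^\infty K_\alpha(\tau,x;\tau,x)dx=0$ for all $s$. Differentiating
twice gives $A_\tau B_\tau\equiv0$, which is false.

Thus $0<D(s')<D(s'')$ for some $s'<s''$. This inequality persists near
$(\alpha,\tau)$, and log-concavity gives $D(s)\le Ce^{-\eta|s|}$ for $s\le s'$,
with locally uniform $C,\eta>0$. So $D$ is a continuous distribution function,
and its moments are continuous on $\mathcal U$. Since $\Omega$ is compact, this
proves (c).

For tightness we use log-concavity again, following an idea of Wu~\cite{Wu}. Let
$P_t(x,y)$ be the probability that independent Brownian bridges of duration $t$
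from $x_i$ to $y_i$ stay ordered. It is log-concave in $(x,y)$ by Pr\'ekopa's
theorem. By the Karlin-McGregor formula,
\[
\det[\phi_t(x_i-y_j)]=P_t(x,y)\prod_i\phi_t(x_i-y_i),\qquad
\det[e^{v_iy_j}]=P_1(v,y)\,e^{v\cdot y}.
\]
Hence for $m=2$ the density \eqref{dens} is that of $N$ independent Brownian
motions, multiplied by a log-concave function. By~\cite[Theorem 5.1]{BL}, such a
factor does not increase the centered absolute moments, of order at least one, of
a linear functional. We apply this to $x_1^2-x_1^1$, the increment of the top
eigenvalue. With $\bar X_V=X_V-\EE X_V$, we get
\[
\EE|\bar X_V(\tau)-\bar X_V(\tau')|^4\le12\,|\tau-\tau'|^2 ,
\]
which extends to coinciding $v_j$ by continuity. The means $\EE X_{V_n}(\tau)$
converge uniformly on compact subsets of $I_\alpha$. By Kolmogorov's criterion
the $X_{V_n}$ are tight there, and by \eqref{fdd} they converge to a continuous
process $X_\alpha$. The moment bound passes to $X_\alpha$ by Fatou's lemma. The
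same argument therefore applies to any sequence $\alpha^{(n)}\to\alpha$. This
proves (a) and (b). \qed

\section{Right tail and uniqueness of the parameter}\label{s:tail}
From now on $\tau=0$, and we write $A,B$ for $A_0,B_0$. The bound on $A$ in
\eqref{ABbd} holds for every $c>0$, and Fourier inversion gives
\begin{equation}\label{lap}
\int_\R A(x)e^{tx}dx=e^{f(t)},\qquad t>0 .
\end{equation}
Let $\T[g]$ be the operator on $L^2(0,\infty)$ with kernel $g(s+x+y)$. Then
\begin{equation}\label{hank}
D_\alpha(s)=\det(1-\T[A]\T[B]),\qquad
\tr\T[g]\T[h]=\int_0^\infty r\,g(s+r)h(s+r)\,dr .
\end{equation}
The second derivative of this trace in $s$ is $g(s)h(s)$. The Hilbert-Schmidt
norm is given by $\|\T[g]\|_2^2=\int_0^\infty r|g(s+r)|^2dr$.

\subsection{Tail of the distribution}
\begin{lemma}\label{l2}
The function $A$ is positive and log-concave on $(0,\infty)$. In the sector
$S=\{|\arg(x-1)|\le3\pi/4\}$ it has no zeros, and $(\log A)''$ is bounded.
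\end{lemma}
\begin{proof}
We use a barrier argument of the kind in~\cite{MSS}. For $\alpha=\alpha(V)$, the
function $A$ is obtained from a centered Gaussian by the operations
$g\mapsto(g-bg')(\cdot+b)$, with $b=\alpha_1,\dots,\alpha_N$. By Rolle's theorem,
applied to $e^{-x/b}g$, these preserve the class of Gaussians times real-rooted
polynomials.

Within this class they also preserve the property that $g>0$ on $[0,\infty)$ and
$h(0)\ge0$, where $h=-g'/g$. Indeed, $h$ is then increasing and concave on
$[0,\infty)$. So $g-bg'=g(1+bh)$ is positive there, and the new value of $h(0)$ is
\[
h(b)-\frac{bh'(b)}{1+bh(b)}\ge h(b)-bh'(b)\ge h(0)\ge0 .
\]
For general $\alpha$, the function $A\not\equiv0$ is a locally uniform limit of
such functions. By Hurwitz's theorem its zeros $x_k$ lie in $(-\infty,0]$. It
belongs to the Laguerre-P\'olya class, which is closed under such
limits~\cite[Chapter VIII]{Le}. Therefore $\sum(1-x_k)^{-2}<\infty$ and
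$(\log A)''=-c-\sum_k(x-x_k)^{-2}$ with $c\ge0$. Finally,
$|x-x_k|\ge(1-x_k)/\sqrt2$ on $S$.
\end{proof}

\begin{lemma}\label{l3}
For every $M$, $\;-D_\alpha''(s)=A(s)\{B(s)+O(e^{-Ms})\}$ as $s\to+\infty$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l2}, $|A(x+\zeta)|\le A(x)e^{Cx}$ for $|\zeta|\le1$ and large $x$.
Since $A$ is log-concave and decays faster than any exponential,
$A'/A\to-\infty$. So on the complex unit disc around a large $s$ we have
$\|\T[A]\|_2\le A(s)e^{Cs}$ and $\|\T[B]\|_2\le C$. On that disc the analytic
function $D_\alpha-1+\tr\T[A]\T[B]$ is therefore $O(A(s)^2e^{2Cs})$. Cauchy's
estimate for its second derivative gives the claim.
\end{proof}

\begin{lemma}\label{l4}
Suppose that $g^{(4)}(t)=-6\sum_kn_k(t+c_k)^{-4}$ for large $t$, with
$n_k,c_k\ge0$, and that $g(t)=o(t)$. Then $g'(t)=\sum_kn_k/(t+c_k)$, and
$g(t)/\log t\to\sum_kn_k\in[0,\infty]$.
\end{lemma}
\begin{proof}
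The function $g'''$ is monotone, and its limit must be $0$ because $g=o(t)$.
Integrating from $\infty$ gives $g'''=2\sum n_k(t+c_k)^{-3}\ge0$. Repeat the
argument for $g''$ and for $g'$. Then $tg'(t)\to\sum n_k$ by monotone
convergence.
\end{proof}

We shall apply this with the help of $f^{(4)}(t)=-6\sum_km_k(t+a_k)^{-4}$.

\subsection{Two nonzero parameters}
Suppose that $D_\alpha(s)=D_{\tilde\alpha}(\kappa s+\mu)$ with
$\alpha,\tilde\alpha\ne0$. Objects belonging to $\tilde\alpha$ carry a tilde. Put
$\hat A(s)=\tilde A(\kappa s+\mu)$ and $\hat B(s)=\kappa^2\tilde B(\kappa s+\mu)$.
By Lemma~\ref{l3},
\begin{equation}\label{eqtail}
A\{B+O(e^{-Ms})\}=\hat A\{\hat B+O(e^{-Ms})\}\qquad\text{for every }M .
\end{equation}
Take the leading term of \eqref{Bexp} on each side. We obtain a rational function
$R$, positive for large $s$, and a number $\delta=\kappa\tilde a_1-a_1$, such that
\[
h(s)=\log\hat A(s)-\log A(s)-\log R(s)-\delta s
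\]
decays exponentially as $s\to+\infty$.

We claim that $h\equiv0$. By Lemma~\ref{l2}, $h$ is holomorphic and $O(|s|^2)$ in
$|\arg(s-s_0)|\le3\pi/4$ for large $s_0$. Hence
$k(\zeta)=h(s_0+\zeta^{3/2})/(1+\zeta^{3/2})^2$ is bounded in $\Re\zeta\ge0$, and
it decays faster than any exponential on the positive axis. By the
Phragm\'en-Lindel\"of principle, $e^{M\zeta}k(\zeta)$ is bounded in each of the
two quadrants. It is then bounded by $\sup|k|$ in the half plane. Letting
$M\to\infty$ gives $k\equiv0$.

So $\hat A=Re^{\delta s}A$ for large $s$, and \eqref{eqtail} becomes
$B=Re^{\delta s}\hat B+O(e^{-Ms})$ for every $M$. Comparing the expansions
\eqref{Bexp} term by term, we find for all $k$
\[
a_k=\kappa\tilde a_k-\delta,\qquad m_k-\tilde m_k=d ,
\]
where $d$ is the degree of $R$ at infinity. Exchanging $\alpha$ and $\tilde\alpha$
if necessary, we may assume $d\ge0$. Define $\hat f$ by
$e^{\hat f(t)}=\int\hat A(s)e^{(t-\delta)s}ds$. By \eqref{lap},
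\[
\hat f(t)=\tilde f\big((t-\delta)/\kappa\big)-\mu t/\kappa+\text{const}.
\]
For $s\ge s_0$ and $t\ge1$ we have $c\le R(s)\le Ct^{2d}e^{s/t^2}$. The range
$s\le s_0$ contributes $O(e^{s_0t})$ to the integrals for $e^{f}$ and
$e^{\hat f}$. This is negligible, since $f(t)/t\to\infty$. Using $f'(t)\le t^2$,
we get for large $t$
\[
c\,e^{f(t)}\le e^{\hat f(t)}\le Ct^{2d}e^{f(t+t^{-2})}\le C't^{2d}e^{f(t)} .
\]
Thus $g=f-\hat f$ is $O(\log t)$ and bounded above. Lemma~\ref{l4} applies with
all $n_k=d$. It shows that $d=0$ and that $g$ is constant, for large $t$ and hence
on $(-a_1,\infty)$.

By \eqref{fprime}, $f'(0)=f''(0)=0$, $f'''(0)=2$, and
$f'''(t)=2\int(1+bt)^{-3}\nu(db)>0$ for $t>-a_1$. The same holds for $\tilde f$.
Comparing the second, third and first derivatives of $f$ and $\hat f$ at $0$, we
obtain in turn $\delta=0$, $\kappa=1$ and $\mu=0$. Hence $a_k=\tilde a_k$ and
$m_k=\tilde m_k$, that is, $\alpha=\tilde\alpha$.

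\subsection{Comparison with $F_2$ and $F_0$}
As $s\to+\infty$ we have $-F_2''\sim\Ai^2$ and, by \eqref{F0},
$-F_0''\sim-2\Ai'$. Suppose that $\alpha\ne0$ and $D_\alpha(s)=F(\kappa s+\mu)$,
where $F$ is $F_2$ or $F_0$. Lemma~\ref{l3} and \eqref{Bexp} give
\[
A(s)e^{-a_1s}\asymp s^{1-m_1}|F''(\kappa s+\mu)| .
\]
Recall that $\Ai(x)^2\asymp x^{-1/2}e^{-\frac43x^{3/2}}$ and
$|\Ai'(x)|\asymp x^{1/4}e^{-\frac23x^{3/2}}$. By Laplace's method,
$\int_1^\infty x^pe^{-cx^{3/2}+tx}dx\asymp t^{2p+1/2}e^{4t^3/27c^2}$. So
\eqref{lap} yields
\[
f(t-a_1)=\Pi(t)+n\log t+O(1),
\]
where $\Pi$ is a cubic polynomial, $n=\frac32-2m_1$ for $F_2$, and $n=3-2m_1$ for
$F_0$. By Lemma~\ref{l4}, $n=\sum_km_k$. For $F_2$ this is impossible.

For $F_0$ it forces $n=m_1=1$. Here $\Pi(t)=t^3/3\kappa^3-\mu t/\kappa$, and
Lemma~\ref{l4} gives $e^{f(t-a_1)}=Cte^{\Pi(t)}$ exactly. From \eqref{AB},
\[
A(s)=-C\kappa^2e^{a_1s}\Ai'(\kappa s+\mu),\qquad B(s)\sim C^{-1}e^{-a_1s}.
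\]
Hence $-D_\alpha''(s)\sim-\kappa^2\Ai'(\kappa s+\mu)$. This is one half of the
required value, a contradiction.

It remains to consider $\alpha=0$. The identity $F_2(s)=F_2(\kappa s+\mu)$ forces
$\kappa=1$ and $\mu=0$. The identity $F_2(s)=F_0(\kappa s+\mu)$ would force
$\kappa^{3/2}=2$ and $\mu=0$, and then the powers $s^{-1/2}$ and $s^{1/4}$ in the
two tails disagree.

This proves the first statement of Theorem~\ref{t2}. If $\alpha(V_n)\to\alpha$,
then $X_{V_n}(0)$ converges to $D_\alpha$ by Theorem~\ref{t1}, and every $\alpha$
occurs by density. Conversely, suppose that some centering and scaling of
$\lambda_1(H+V_n)$ converges to a nondegenerate law $F$. By the convergence of
types theorem, $D_\alpha$ is of the type of $F$ for each limit point $\alpha$ of
$\alpha(V_n)$. So the limit point is unique, and $\alpha(V_n)$ converges by
compactness. Condition \eqref{lind} says that $\alpha_1(V_n)\to0$. Since no
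$D_\alpha$ is of the type of $F_0$, we have also proved Theorem~\ref{t4}(b). \qed

\section{Distance to the GUE Tracy-Widom distribution}\label{s:rate}
\subsection{Expansion of the determinant}
Put $\epsilon=p_5$, and note that $p_4^2\le\epsilon$ and
$p_6\le\alpha_1\epsilon\le\epsilon^{6/5}$. We show that there are bounded
functions $G_1,G_2$, independent of $\alpha$, such that
\begin{equation}\label{edge}
\sup_{s\in\R}\big|D_\alpha-F_2-p_5G_1-p_4^2G_2\big|=o(\epsilon)
\qquad\text{as }\epsilon\to0 .
\end{equation}
This implies the upper bound in Theorem~\ref{t3}.

Let $h=f-z^3/3$. If $z$ lies on $1+i\R$ or on $\mathcal C_{1/2}$, then $|1+b\zeta|$
is bounded below for $\zeta\in[0,z]$ and $b\in[0,1]$. On these contours
\eqref{fprime} therefore gives
\[
h=O(p_4|z|^4),\qquad h=-\tfrac14p_4z^4+O(p_5|z|^5),\qquad
h=-\tfrac14p_4z^4+\tfrac15p_5z^5+O(p_6|z|^6).
\]
We use $|e^h-1-h-h^2/2|\le|h|^3\max(1,|e^h|)$, the same bound for $-h$, and
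Lemma~\ref{l1} for both $f$ and $z^3/3$. The result is
\[
\left.\begin{matrix}A\\B\end{matrix}\right\}
=\Ai\mp\frac{p_4}4\Ai^{(4)}-\frac{p_5}5\Ai^{(5)}+\frac{p_4^2}{32}\Ai^{(8)}
+O\big(\epsilon^{6/5}e^{-x/2+Cx_-^2}\big).
\]
Write $\T_k=\T[\Ai^{(k)}]$ and $s_\epsilon=(\log\epsilon^{-1})^{2/5}$, so that
$e^{Cs_\epsilon^2}=\epsilon^{-o(1)}$. For $s\ge-s_\epsilon$ we obtain, in trace
norm,
\[
\T[A]\T[B]=K_0+p_4K_1+p_5K_2+p_4^2K_3+O(\epsilon^{7/6}).
\]
Here $K_0=\T_0^2$ is the Airy operator, and
\begin{gather*}
K_1=\tfrac14(\T_0\T_4-\T_4\T_0),\qquad K_2=-\tfrac15(\T_0\T_5+\T_5\T_0),\\
K_3=\tfrac1{32}(\T_0\T_8+\T_8\T_0)-\tfrac1{16}\T_4^2 .
\end{gather*}
The trace norms of the $K_i$ grow polynomially as $s\to-\infty$, and are
$O(s^Ce^{-\frac43s^{3/2}})$ as $s\to+\infty$.

Let $\ell_i\in[0,1]$ be the eigenvalues of $K_0$. For a trace class operator $L$,
expansion in principal minors in a real eigenbasis of $K_0$ gives
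\[
\det(1-K_0-L)=\sum_{k\ge0}d_k(L),\qquad
d_k(L)=(-1)^k\sum_{|J|=k}\det(L_J)\prod_{i\notin J}(1-\ell_i).
\]
The product is at most $e^{k-\tr K_0}$, and
$\sum_{|J|=k}|\det L_J|\le\|L\|_1^k/k!$. Thus
\begin{equation}\label{dk}
|d_k(L)|\le e^{-\tr K_0}\,(e\|L\|_1)^k/k! .
\end{equation}
Since $K_1$ is real and antisymmetric, $d_1(K_1)=0$. This removes the term of
order $p_4$, as happens for $V=0$ in~\cite{JM}. Set
\[
G_1=d_1(K_2),\qquad G_2=d_1(K_3)+d_2(K_1).
\]
By \eqref{dk}, polarized in the case $k=2$, all other terms are $o(\epsilon)$. This
proves \eqref{edge} in the range $s\ge-s_\epsilon$.

As $s\to-\infty$ we have $\tr K_0\asymp|s|^{3/2}$. So \eqref{dk} shows that
$G_1,G_2$ are bounded and tend to $0$ at $-\infty$. Moreover
$\log F_2(s)\sim-|s|^3/12$~\cite{BBD}, so $F_2(-s_\epsilon)=o(\epsilon)$. Hence
$D_\alpha(-s_\epsilon)=o(\epsilon)$, and monotonicity extends \eqref{edge} to
$s<-s_\epsilon$.

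\subsection{Lower bound}
Let $\rho=\Ai'^2-s\Ai^2$, so that $\rho'=-\Ai^2$ and $\rho'/\rho\sim-2\sqrt s$. The
Airy equation gives
\[
\Ai^{(4)}=s^2\Ai+2\Ai',\quad \Ai^{(5)}=4s\Ai+s^2\Ai',\quad
\Ai^{(8)}=(s^4+28s)\Ai+12s^2\Ai'.
\]
By \eqref{hank}, $(\tr K_2)''=-\frac25\Ai\Ai^{(5)}$ and
$(\tr K_3)''=\frac1{16}\{\Ai\Ai^{(8)}-(\Ai^{(4)})^2\}$. Comparing second
derivatives, one checks that
\[
-\tr K_2=-\tfrac15(s^2\rho+\rho'),\qquad -\tr K_3=\tfrac14s^2\rho+\tfrac18\rho'.
\]
As $s\to+\infty$ these are $G_1$ and $G_2$ up to $O(e^{-2s^{3/2}})=o(\rho)$.
Likewise $F_2'=\rho+O(e^{-2s^{3/2}})$. So for $\theta\in[0,1]$,
\begin{equation}\label{Gtail}
\frac{G_1+\theta G_2}{F_2'}=\Big(\frac\theta4-\frac15\Big)s^2
+\Big(\frac\theta8-\frac15\Big)\frac{\rho'}\rho+o(1).
\end{equation}
The two coefficients cannot both vanish. Therefore $G_1+\theta G_2$, $sF_2'$ and
$F_2'$ are linearly independent.

Suppose that the lower bound fails. Then there are $\alpha^{(n)}\ne0$ and
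$\kappa_n,\mu_n$ with
\[
\sup_s|D_{\alpha^{(n)}}(s)-F_2(\kappa_ns+\mu_n)|=o(\epsilon_n),\qquad
\epsilon_n=p_5(\alpha^{(n)})\le1 .
\]
Along a subsequence, $\alpha^{(n)}\to\alpha$ and $p_4^2/p_5\to\theta\in[0,1]$. By
convergence of types and Theorem~\ref{t2}, $\alpha=0$, $\kappa_n\to1$ and
$\mu_n\to0$. Hence $\epsilon_n\to0$. Insert \eqref{edge}, expand
$F_2(\kappa_ns+\mu_n)$ to first order, and divide by
$\epsilon_n+|\kappa_n-1|+|\mu_n|$. Along a further subsequence we obtain
\[
c_0(G_1+\theta G_2)=(c_1s+c_2)F_2',\qquad c_0+|c_1|+|c_2|=1 .
\]
This contradicts the linear independence, and Theorem~\ref{t3} is proved. \qed

\section{Two sources and $F_0$}\label{s:F0}
We prove Theorem~\ref{t4}(a). The point is that the contributions of the two
sources are conditionally independent given the spectrum of the bulk, both in the
growth model and in the matrix.

\subsection{Exact identity}
Let $M>N$. Consider independent exponential weights $w_{ij}$, for $i\le N+1$ and
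$j\le M+1$, with the corner $(N+1,M+1)$ omitted. Their mean is $1$ in the
$N\times M$ block, $(1-\sqrt{N/M})^{-1}$ in the last row, and $\sqrt{M/N}$ in the
last column. Let $L(i,j)$ be the largest weight of an up-right path from $(1,1)$ to
$(i,j)$. Let $Z$ be an array of independent centered complex Gaussians with
$\EE|Z_{ij}|^2=\EE w_{ij}$, and let $Z^{i,j}$ be its first $i$ rows and $j$ columns.
We claim that
\begin{equation}\label{exact}
\big(L(N+1,M),\,L(N,M+1)\big)\overset{d}{=}
\big(\|Z^{N+1,M}\|^2,\,\|Z^{N,M+1}\|^2\big).
\end{equation}

We use the following result of Dieker and
Warren~\cite[Theorem 3.1, Lemma 4.1]{DW}; see also~\cite{BP}. Suppose that the means
depend only on the column. Then the RSK shape of the first $j$ columns of $w$ and the
squared singular values of the first $j$ columns of $Z$ have the same law, as
processes in $j$.

Let $\lambda$ be the shape of the $N\times M$ block of $w$, and $\lambda'$ the squared
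singular values of $Z^{N,M}$. Apply the result to the arrays and to their transposes.
It shows that $\lambda\overset{d}{=}\lambda'$. It also shows that each component on
the left of \eqref{exact} has the same conditional law given $\lambda$ as the
corresponding component on the right has given $\lambda'$. It remains to check
conditional independence on both sides.

The RSK map is a volume-preserving bijection from the $N\times M$ block to pairs of
Gelfand-Tsetlin patterns with a common shape $\lambda$. The density of the block is
$e^{-\sum\lambda_i}$, so the two patterns are independent given $\lambda$. One of them
determines $(L(N,j))_{j\le M}$, and hence, together with the last row, $L(N+1,M)$. The
other determines $(L(i,M))_{i\le N}$, and hence, together with the last column,
$L(N,M+1)$.

On the matrix side, pass to the singular bases of $Z^{N,M}$. The last row and the last
column remain isotropic Gaussian vectors, independent of each other and of $\lambda'$.
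Each norm depends only on $\lambda'$ and on one of them. This proves \eqref{exact}.

Now subtract $M$ in \eqref{exact}, divide by $\sqrt M$, and let $M\to\infty$ with $N$
fixed. By the central limit theorem the right side tends to $(Y_1,Y_2)$, where
\[
Y_1=\lambda_1\begin{pmatrix}H&\xi_1\\\xi_1^*&g+\sqrt N\end{pmatrix},\qquad
Y_2=\lambda_1\big(H+N^{-1/2}\xi_2\xi_2^*\big).
\]
Here $\xi_1,\xi_2$ are standard complex Gaussian vectors, $g$ is a standard real
Gaussian, and $H,\xi_1,\xi_2,g$ are independent.

On the left we use Donsker's theorem. The rows become Brownian motions on $[0,1]$, the
last one with drift $\sqrt N$. The last column becomes a sequence of exponential
variables of rate $\sqrt N$. Reversing the direction of the paths and using Brownian
scaling, we find
\[
\max(Y_1,Y_2)\overset{d}{=}x_N(N)/\sqrt N .
\]
Here $x_n(t)$ is the stationary Brownian last passage time of~\cite[section 3.3]{FSW}.
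Its line $0$ carries a Brownian motion with drift $1$, its lines $n\ge1$ carry standard
Brownian motions, and there are independent exponential weights of mean $1$ at the
points $(0,n)$, $n\ge1$. Ferrari, Spohn and Weiss~\cite[Theorem 2.2]{FSW} proved that
$N^{-1/3}(x_N(N)-2N)$ converges in law to the stationary Airy process at the origin,
whose distribution is $F_0$. Therefore
\begin{equation}\label{YF0}
\PP\big[N^{1/6}(\max(Y_1,Y_2)-2\sqrt N)\le s\big]\to F_0(s).
\end{equation}

\subsection{Deterministic sources}
Write $Y\approx Y'$ if $N^{1/6}(Y-Y')\to0$ in probability. Suppose that $Y\le Y'$ with
probability tending to one, and that $N^{1/6}(Y-2\sqrt N)$ and $N^{1/6}(Y'-2\sqrt N)$
have the same limit law. Then $Y\approx Y'$, as one sees by taking expectations of a
bounded, strictly increasing continuous function. By Theorem~\ref{t1} and
\eqref{rank1} with $\omega=0$, all sources with eigenvalues
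$\sqrt N(1+o(N^{-1/3})),\,O(1),\,0,\dots,0$ give the same limit law.

Put $\Lambda(u,\theta)=\lambda_1(H+\theta uu^*)$, $u_i=\xi_i/|\xi_i|$ and
$\theta_\pm=\sqrt N(1\pm N^{-2/5})$. By the preceding remarks,
\[
\Lambda(u_i,\theta_-)\approx\Lambda(u_i,\sqrt N)\approx\Lambda(u_i,\theta_+).
\]
We have $Y_2=\Lambda(u_2,\theta_2)$ with $\theta_2=|\xi_2|^2/\sqrt N$. The Schur
complement equation $Y_1-g-\sqrt N=\xi_1^*(Y_1-H)^{-1}\xi_1$, with
$Y_1>\lambda_1(H)$, shows that
\[
Y_1=\Lambda(u_1,\theta_1),\qquad\theta_1=|\xi_1|^2/(Y_1-g-\sqrt N).
\]
The bordered matrix is a GUE matrix of size $N+1$ with a source of the above kind, so
$Y_1=2\sqrt N+O(1)$ in probability. Hence $\theta_i=\sqrt N(1+O(N^{-1/2}))$ in
probability, and $\theta_i\in[\theta_-,\theta_+]$ with probability tending to one. By
monotonicity in $\theta$, $Y_i\approx\Lambda(u_i,\sqrt N)$.

Finally write $u_2=cu_1+c'u_3$, with a unit vector $u_3\perp u_1$. Then
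$|c|=O(N^{-1/2})$ in probability. For every $\eta>0$,
\[
u_2u_2^*\le(1+\eta)u_3u_3^*+(1+\eta^{-1})|c|^2u_1u_1^* .
\]
Take $\eta=N^{-2/5}$. With probability tending to one, both $\Lambda(u_2,\sqrt N)$ and
$\Lambda(u_3,\sqrt N)$ are at most $\lambda_1(H+\theta_+u_3u_3^*+u_1u_1^*)$. All three
have the same limit law, so $\Lambda(u_2,\sqrt N)\approx\Lambda(u_3,\sqrt N)$. By the
unitary invariance of $H$, the larger of $\Lambda(u_1,\sqrt N)$ and
$\Lambda(u_3,\sqrt N)$ has the law of $\lambda_1(\mathcal H)$. Theorem~\ref{t4}(a) now
follows from \eqref{YF0}. \qed

\section{Conclusion}
We have classified the edge laws of a GUE matrix with a deterministic source. They form
a compact family $\Omega$, in which the transition of Imamura and Sasamoto is one
segment. Convergence of the largest eigenvalue is equivalent to convergence in $\Omega$,
and $\sum\alpha_j^5$ is the exact order of the distance to $F_2$. The distribution $F_0$
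lies outside this family and is realized by a doubled GUE matrix.

Our proofs rely on the determinantal structure, and do not cover real symmetric or
non-Gaussian matrices. For $F_0$ we have obtained the one-point distribution only, and
we do not claim a matrix model for the whole stationary Airy process.

\end{document}
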